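\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\detp}{\det\nolimits_{+}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
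\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spiked random polynomials without spherical integrals]{Topological complexity of spiked random polynomials without spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60G15, 60F10}
\keywords{Landscape complexity, Kac--Rice formula, Multi-spiked GOE matrix, Schur complement, Exponential tilting}

\begin{abstract}
We give a short proof of Piccolo's formulas for the annealed complexity of critical points and of local maxima of a spherical $p$-spin Hamiltonian with finitely many spikes. The original proof rests on finite-rank spherical integrals, on a large deviation principle for outlier eigenvalues, and on a general theorem about random determinants. Here the only asymptotic results taken from random matrix theory are the semicircle law and the convergence of the norm of an unperturbed GOE matrix. For local maxima, the spikes are confined to a Schur complement of fixed size. Its diagonal entries are conditionally independent, and one explicit Gaussian change of measure gives matching upper and lower bounds in every rank. For critical points, the integral over the energy smooths the logarithm, so that no estimate on small eigenvalues is needed.
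\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper is about counting the critical points of a Gaussian polynomial on the unit sphere $\Sph\subset\R^N$ in which finitely many orthogonal directions have been planted. Piccolo~\cite{Pic} computed the exponential growth rates of the mean numbers of critical points and of local maxima, at prescribed height and prescribed correlations with the planted directions. We prove both of these results, in full generality, by an elementary argument.

\subsection{Model and main results}

Fix integers $r\ge1$ and $p,k_1,\dots,k_r\ge3$, and numbers $\lambda_1,\dots,\lambda_r>0$. Given orthonormal vectors $\bu_1,\dots,\bu_r\in\R^N$ and independent standard Gaussian variables $J_{i_1,\dots,i_p}$, put, for $\bs\in\Sph$,
\[
f_N(\bs)=\sum_{i=1}^r\lambda_i\langle\bu_i,\bs\rangle^{k_i}+H_N(\bs),
\qquad
H_N(\bs)=\frac1{\sqrt{2N}}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
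\]
This is the model of~\cite{Pic}, since symmetrizing the couplings does not change $H_N$. Let $\Crt_N^{\tot}(B)$ and $\Crt_N^{\mx}(B)$ count the critical points and the local maxima of $f_N$ with value in a Borel set $B\subset\R$. Throughout, $\bullet$ stands for either $\tot$ or $\mx$. The result to be proved is that, for explicit upper semicontinuous functions $\Sigma^\bullet$,
\begin{equation}\label{eq:intro}
\sup_{x\in B^\circ}\Sigma^\bullet(x)\le\liminf_{N\to\infty}\frac1N\log\E[\Crt^\bullet_N(B)]
\le\limsup_{N\to\infty}\frac1N\log\E[\Crt^\bullet_N(B)]\le\sup_{x\in\overline B}\Sigma^\bullet(x).
\end{equation}
Theorems~\ref{thm:tot} and~\ref{thm:max} are the finer versions, in which the correlations $\langle\bu_i,\bs\rangle$ are also prescribed.

\subsection{Motivation}

The complexity of local maxima differs from the total complexity by a sum of $r$ terms, one for each eigenvalue of a finite-rank perturbation of the Hessian. In~\cite{Pic} this additivity comes from a theorem of Guionnet and Husson~\cite{GH}, by which a spherical integral of rank $r$ factorizes asymptotically into integrals of rank one. That route yields the joint large deviations of all the outliers. To count maxima, however, one only has to know whether the Hessian is definite. This can be read from its entries, and in those variables the factorization is plain independence at finite $N$.

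\subsection{Related work}

The use of the Kac--Rice formula together with random matrices goes back to Fyodorov~\cite{Fyo} and, for spherical spin glasses, to Auffinger, Ben Arous, and \v{C}ern\'y~\cite{ABC}. Ben Arous, Mei, Montanari, and Nica~\cite{BMMN} treated the case $r=1$, $k_1=p$, using Ma\"ida's large deviation principle~\cite{Mai}. The general case is due to Piccolo~\cite{Pic}. For critical points, her proof applies the determinant theorem of Ben Arous, Bourgade, and McKenna~\cite{BBM}, whose hypotheses include a rate in the semicircle law and a bound on small eigenvalues. For maxima, it combines the joint eigenvalue density of the spiked matrix, large deviations of the spectral measure, and the large deviation principle of~\cite{GH}. None of these inputs is used below.

The devices that we do use have precedents. The Kac--Rice computation is that of~\cite{Pic}, and is included for completeness. Bounding a determinant from above by regularizing the logarithm and applying concentration~\cite{GZ} is standard; see~\cite{BBM,BCG}. Taming the logarithm by integration in the spectral parameter is familiar from the Thouless formula for almost every energy~\cite{AS}, and exponential tilting is Cram\'er's method. The closest work in method is that of Auffinger and Zeng~\cite{AZ} on fields with isotropic increments. Their Hessian has one exceptional row, and they control its index through a scalar Schur complement and large deviations of Gaussian quadratic forms. Benaych-Georges, Guionnet, and Ma\"ida~\cite{BGM} reduce the large deviations of outliers to those of an $r\times r$ matrix of quadratic forms, viewed as a function of the spectral parameter, and obtain a variational rate function. The point of the present paper is that a single spectral parameter and a tilt of the diagonal of the Schur complement suffice. The resulting identity~\eqref{eq:key} treats the determinant and the definiteness constraint together.

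\subsection{Outline of proofs}

The Kac--Rice formula leads to integrals over $\bg\in\R^r$ and $t\in\R$ of
\[
\E\,|\det(t-X)|\qquad\text{and}\qquad\E\big[\det(t-X)\mathbf 1_{\{t-X\succ0\}}\big],
\]
where $X$ is a GOE matrix with $\gamma_1,\dots,\gamma_r$ added to its first $r$ diagonal entries. For Lipschitz $h\ge0$, Gaussian concentration bounds the growth rate of $\E\det h(X)$ by the integral of $\log h$ against the semicircle law. This gives the upper bound for the first expectation. The lower bound is needed only after averaging in $t$, and then it follows from Jensen's inequality.

For the second expectation, let $A$ be the block of $t-X$ that carries no spike, and let $Y$ be its $r\times r$ Schur complement. Given $A\succ0$, we tilt the law by $\exp\{\frac N2\sum_i s_iY_{ii}\}$. The normalizing constant is a Gaussian integral, again of the form $\det h(A)$. If $Y\succ0$, then its diagonal is positive, and this gives the upper bound. Under the tilted law $Y$ concentrates near a diagonal matrix, which is positive for the right choice of the $s_i$, and this gives the lower bound.

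\subsection{Overview}

Section~\ref{sec:main} states the two theorems. Section~\ref{sec:background} contains the Kac--Rice computation and one lemma on GOE matrices, and Section~\ref{sec:proofs} contains the proofs. The phase diagram in~\cite[Section~5]{Pic} is obtained from the complexity formulas by calculus, and we do not revisit it.

\section{Main results}\label{sec:main}

Gradients and Hessians of $f_N$ are taken for the round metric on $\Sph$.

\begin{defn}
For Borel sets $M\subset[-1,1]^r$ and $B\subset\R$, let $\Crt_N^{\tot}(M,B)$ be the number of $\bs\in\Sph$ such that
\[
\nabla f_N(\bs)=0,\qquad(\langle\bu_i,\bs\rangle)_{i=1}^r\in M,\qquad f_N(\bs)\in B.
\]
Let $\Crt_N^{\mx}(M,B)$ be the number of these points at which $\nabla^2f_N(\bs)\prec0$.
\end{defn}

\subsection{Annealed complexity of total critical points}

Let $\musc$ be the semicircle law on $[-2,2]$. Its logarithmic potential is the continuous function
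\[
\Omega(t)\coloneqq\int\log|t-z|\dd\musc(z)=\frac{t^2}4-\frac12-\frac12\mathbf 1_{\{|t|>2\}}\int_2^{|t|}\sqrt{u^2-4}\dd u .
\]

\begin{defn}
Let $q(\m)=1-\|\m\|_2^2$ and $\mathcal D_r=\{\m\in\R^r\colon q(\m)>0\}$. On $\mathcal D_r\times\R$, set
\begin{align*}
t(\m,x)&=\sqrt{\frac{2p}{p-1}}\Big(x-\sum_{i=1}^r\lambda_i\Big(1-\frac{k_i}p\Big)m_i^{k_i}\Big),\\
S(\m,x)&=\frac{1+\log(p-1)}2+\frac12\log q(\m)-\frac1p\sum_{i=1}^r\lambda_i^2k_i^2m_i^{2k_i-2}\\
&\quad+\frac1p\Big(\sum_{i=1}^r\lambda_ik_im_i^{k_i}\Big)^2-\Big(x-\sum_{i=1}^r\lambda_im_i^{k_i}\Big)^2,\\
\Sigma^{\tot}(\m,x)&=S(\m,x)+\Omega(t(\m,x)).
\end{align*}
For $\m\notin\mathcal D_r$, set $\Sigma^{\tot}(\m,x)=-\infty$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{Pic}}]\label{thm:tot}
For all Borel sets $M\subset[-1,1]^r$ and $B\subset\R$, with $\sup\emptyset=-\infty$,
\[
\limsup_{N\to\infty}\frac1N\log\E[\Crt_N^{\tot}(M,B)]\le\sup_{\overline M\times\overline B}\Sigma^{\tot},
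\qquad
\liminf_{N\to\infty}\frac1N\log\E[\Crt_N^{\tot}(M,B)]\ge\sup_{M^\circ\times B^\circ}\Sigma^{\tot}.
\]
\end{thm}

\subsection{Annealed complexity of local maxima}

Two more objects enter the formula for maxima: the eigenvalues of the perturbation of the Hessian, and the cost of definiteness.

\begin{defn}
For $\m\in\mathcal D_r$, define the $r\times r$ matrices $G$ and $\Theta=\diag(\theta_1,\dots,\theta_r)$ by
\[
G_{ij}=\frac{\delta_{ij}-m_im_j}{\sqrt{(1-m_i^2)(1-m_j^2)}},
\qquad
\theta_i=\sqrt{\frac2{p(p-1)}}\,k_i(k_i-1)\lambda_im_i^{k_i-2}(1-m_i^2).
\]
Then $G\succ0$. Let $\bg(\m)\in\R^r$ list the eigenvalues of $G^{1/2}\Theta G^{1/2}$ in nonincreasing order.
\end{defn}

The map $\bg$ is continuous on $\mathcal D_r$, and it is bounded because $\Tr G=r$.

\begin{defn}
For $\gamma>1$ and $t\ge2$, write $\rho_\gamma=\gamma+\gamma^{-1}$ and
\[
I_\gamma(t)=\frac14\int_{\rho_\gamma}^t\sqrt{u^2-4}\dd u-\frac\gamma2(t-\rho_\gamma)+\frac18(t^2-\rho_\gamma^2).
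\]
For $\bg\in\R^r$ and $t\ge2$, let $L(\bg,t)$ be the sum of $I_{\gamma_i}(t)$ over the indices $i$ with $\gamma_i>1$ and $t<\rho_{\gamma_i}$. For $t<2$, let $L(\bg,t)=+\infty$. Set
\[
\Sigma^{\mx}(\m,x)=\Sigma^{\tot}(\m,x)-L(\bg(\m),t(\m,x))
\]
if $\m\in\mathcal D_r$, and $\Sigma^{\mx}(\m,x)=-\infty$ otherwise.
\end{defn}

\begin{thm}[{\cite[Theorem 2.8]{Pic}}]\label{thm:max}
For all Borel sets $M\subset[-1,1]^r$ and $B\subset\R$,
\[
\limsup_{N\to\infty}\frac1N\log\E[\Crt_N^{\mx}(M,B)]\le\sup_{\overline M\times\overline B}\Sigma^{\mx},
\qquad
\liminf_{N\to\infty}\frac1N\log\E[\Crt_N^{\mx}(M,B)]\ge\sup_{M^\circ\times B^\circ}\Sigma^{\mx}.
\]
\end{thm}

We shall use $L$ in a different form. The function
\[
\zeta(u)\coloneqq u-\Omega'(u)=\frac{u+\sqrt{u^2-4}}2,\qquad u\ge2,
\]
is the increasing inverse of $\gamma\mapsto\gamma+\gamma^{-1}$ on $[1,\infty)$, and $I_\gamma(t)=\frac12\int_t^{\rho_\gamma}(\gamma-\zeta(u))\dd u$. Hence
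\begin{equation}\label{eq:L}
L(\bg,t)=\frac12\sum_{i=1}^r\int_t^\infty(\gamma_i-\zeta(u))_+\dd u,\qquad t\ge2.
\end{equation}
In particular, $L$ is nonnegative and continuous on $\R^r\times[2,\infty)$, and both functions $\Sigma^\bullet$ are upper semicontinuous. Taking $M=[-1,1]^r$ gives~\eqref{eq:intro}, with $\Sigma^\bullet(x)=\max_{\m}\Sigma^\bullet(\m,x)$.

\section{Background}\label{sec:background}

For $d<N$, let $W_d=(\Xi+\Xi^\top)/\sqrt{2N}$, where $\Xi$ is a $d\times d$ matrix of independent standard Gaussian variables. This is a GOE matrix whose entries have variance $(1+\delta_{ij})/N$, and its law is invariant under orthogonal conjugation. Scalars are identified with multiples of the identity. For a symmetric matrix $A$, put $\detp A=\mathbf 1_{\{A\succ0\}}\det A$. For $\bg\in\R^r$ and $t\in\R$, let $X^{\bg}=W_{N-1}+\diag(\gamma_1,\dots,\gamma_r,0,\dots,0)$ and
\[
D_N^{\tot}(\bg,t)=\E\,|\det(t-X^{\bg})|,\qquad D_N^{\mx}(\bg,t)=\E\detp(t-X^{\bg}).
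\]

\subsection{Kac--Rice formula and landscape complexity}

The value, gradient, and Hessian of the Gaussian polynomial $f_N$ are jointly nondegenerate at every point, as~\eqref{eq:jet} below shows. The Kac--Rice formula~\cite[Theorem~12.1.1]{AT} then states that the mean number of critical points in a Borel set $T\subset\Sph$ with value in $B$ is
\begin{equation}\label{eq:KR}
\int_T\E\Big[|\det\nabla^2f_N(\bs)|\,\mathbf 1_{\{f_N(\bs)\in B\}}\,\Big|\,\nabla f_N(\bs)=0\Big]\varphi_{\bs}(0)\dd\bs,
\end{equation}
where $\varphi_{\bs}$ is the density of $\nabla f_N(\bs)$ and $\mathrm d\bs$ is surface measure. For local maxima, the indicator of $\nabla^2f_N(\bs)\prec0$ is inserted in the expectation.

\begin{prop}\label{prop:KR}
There are constants $C_N=e^{o(N)}$ such that, for $N>r$,
\[
\E[\Crt_N^\bullet(M,B)]=C_N\int_{M\cap\mathcal D_r}\int_Bq(\m)^{-\frac{r+2}2}e^{NS(\m,x)}D_N^\bullet\big(\bg(\m),t(\m,x)\big)\dd x\dd\m .
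\]
\end{prop}

\begin{proof}
Fix $\bs$ with $\m=(\langle\bu_i,\bs\rangle)_i\in\mathcal D_r$; the remaining points form a null set. Since $H_N$ is isotropic, we may rotate $\bs$ to the last basis vector. Then $\bu_i=(v_i,m_i)$, where $v_i\in\R^{N-1}$ and $\langle v_i,v_j\rangle=\delta_{ij}-m_im_j$. In the chart $z\mapsto(z,\sqrt{1-|z|^2})$ the metric is Euclidean up to $O(|z|^2)$, so the gradient and Hessian at $\bs$ are the ordinary ones at $z=0$. Put $\kappa=\sqrt{p(p-1)/2}$. Sorting the couplings by the number of their indices that differ from $N$ gives
\[
\sqrt{2N}\,H_N=Z\Big(1-\frac p2|z|^2\Big)+\sqrt p\,\langle\eta,z\rangle+\kappa\,z^\top\Xi z+O(|z|^3),
\]
where $Z$ and the entries of $\eta$ and $\Xi$ are independent standard Gaussian variables. Therefore
\begin{equation}\label{eq:jet}
\begin{gathered}
f_N(\bs)=\sum_i\lambda_im_i^{k_i}+\frac Z{\sqrt{2N}},\qquad
\nabla f_N(\bs)=\sum_i\lambda_ik_im_i^{k_i-1}v_i+\sqrt{\frac p{2N}}\,\eta,\\
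\nabla^2f_N(\bs)=\kappa W_{N-1}+\sum_i\lambda_ik_i(k_i-1)m_i^{k_i-2}v_iv_i^\top-\sum_i\lambda_ik_im_i^{k_i}-\frac{pZ}{\sqrt{2N}} .
\end{gathered}
\end{equation}
The gradient is independent of the value and the Hessian. Given $f_N(\bs)=x$, the Hessian equals $\kappa(W_{N-1}+V\Theta V^\top-t(\m,x))$, where $V$ has columns $v_i/|v_i|$. Since $V^\top V=G$, we can write $V=OG^{1/2}$ with $O^\top O=1$. By orthogonal invariance, the spectrum of the Hessian thus has the same conditional law as that of $\kappa(X^{\bg(\m)}-t(\m,x))$.

By~\eqref{eq:jet}, the product of $\varphi_{\bs}(0)$ and the density of $f_N(\bs)$ at $x$ is
\[
\Big(\frac N{\pi p}\Big)^{\frac{N-1}2}\sqrt{\frac N\pi}\,
\exp\Big\{-\frac Np\Big|\sum_i\lambda_ik_im_i^{k_i-1}v_i\Big|^2-N\Big(x-\sum_i\lambda_im_i^{k_i}\Big)^2\Big\},
\]
and the exponent is $N$ times the sum of the last three terms of $S$. Finally, the image of surface measure under $\bs\mapsto\m$ is $2\pi^{(N-r)/2}\Gamma(\frac{N-r}2)^{-1}q(\m)^{(N-r-2)/2}\dd\m$. Substitution in~\eqref{eq:KR} gives the formula, with
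\[
C_N=\frac{2\pi^{(N-r)/2}}{\Gamma(\frac{N-r}2)}\sqrt{\frac N\pi}\Big(\frac{N(p-1)}{2\pi}\Big)^{\frac{N-1}2}\big(e(p-1)\big)^{-\frac N2}.
\]
This is $e^{o(N)}$ by Stirling's formula.
\end{proof}

\subsection{Linear statistics of GOE matrices}

Let $N\to\infty$ with $N-d$ fixed, and write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. We use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Semicircle law and norm}~\cite[Theorems~2.1.1 and~2.1.22]{AGZ}. In probability, $\frac1N\Tr g(W_d)\to\int g\dd\musc$ for bounded continuous $g$, and $\|W_d\|\to2$. As $\frac1N\E\Tr W_d^2\le1$, truncation also gives $\frac1N\E\Tr g(W_d)\to\int g\dd\musc$ for Lipschitz $g$.
\item[(F2)] \emph{Hoffman--Wielandt inequality}~\cite[Lemma~2.1.19]{AGZ}. The ordered spectra of symmetric $d\times d$ matrices $A,A'$ are at Euclidean distance at most $\|A-A'\|_F$. Hence $|\Tr g(A)-\Tr g(A')|\le\sqrt N\,\|g\|_{\mathrm{Lip}}\|A-A'\|_F$.
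\item[(F3)] \emph{Gaussian concentration}~\cite[Theorem~5.5]{BLM}. A $K$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\log\E e^F\le\E F+K^2/2$.
\end{itemize}

\begin{lem}\label{lem:GOE}
Let $\Delta_N$ be deterministic symmetric $d\times d$ matrices with $\|\Delta_N\|_F=o(\sqrt N)$. For Lipschitz functions $g\colon\R\to\R$ and $h\colon\R\to[0,\infty)$,
\begin{align}
\lim_{N\to\infty}\frac1N\log\E\exp\Tr g(W_d+\Delta_N)&=\int g\dd\musc,\label{eq:g}\\
\limsup_{N\to\infty}\frac1N\log\E\det h(W_d+\Delta_N)&\le\int\log h\dd\musc\in[-\infty,\infty).\label{eq:h}
\end{align}
\end{lem}

\begin{proof}
By (F2), removing $\Delta_N$ changes the trace by a deterministic $o(N)$, and $F=\Tr g(W_d)$ is a $\sqrt2\,\|g\|_{\mathrm{Lip}}$-Lipschitz function of $\Xi$. Jensen's inequality and (F3) give $\E F\le\log\E e^F\le\E F+\|g\|_{\mathrm{Lip}}^2$, so~\eqref{eq:g} follows from (F1). For~\eqref{eq:h}, take $g=\log(h+\varepsilon)$ and let $\varepsilon\downarrow0$, using monotone convergence.
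\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Reduction to determinant asymptotics}

The theorems follow from the next two lemmas, which are proved in Subsections~\ref{sub:tot} and~\ref{sub:max}.

\begin{lem}[Determinants for total critical points]\label{lem:tot}
\leavevmode
\begin{enumerate}
\item For every $K$ there is $C$ such that $D_N^{\tot}(\bg,t)\le C^N(1+|t|)^N$ for all $N>r$, $\|\bg\|_2\le K$, and $t\in\R$.
\item If $(\bg_N,t_N)\to(\bg,t)$, then $\limsup_N\frac1N\log D_N^{\tot}(\bg_N,t_N)\le\Omega(t)$.
\item For every $\bg$ and every nonempty bounded open interval $\mathcal T$,
\[
\liminf_{N\to\infty}\frac1N\log\int_{\mathcal T}D_N^{\tot}(\bg,t)\dd t\ge\inf_{\mathcal T}\Omega .
\]
\end{enumerate}
\end{lem}

\begin{lem}[Determinants for local maxima]\label{lem:max}
\leavevmode
\begin{enumerate}
\item If $(\bg_N,t_N)\to(\bg,t)$, then $\limsup_N\frac1N\log D_N^{\mx}(\bg_N,t_N)\le\Omega(t)-L(\bg,t)$.
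\item For every $\bg$ and every $t>2$, $\liminf_N\frac1N\log D_N^{\mx}(\bg,t)\ge\Omega(t)-L(\bg,t)$.
\end{enumerate}
\end{lem}

Write $\Phi^{\tot}(\bg,t)=\Omega(t)$ and $\Phi^{\mx}(\bg,t)=\Omega(t)-L(\bg,t)$, and let $E=(M\cap\mathcal D_r)\times B$.

\begin{proof}[Proof of Theorems~\ref{thm:tot} and~\ref{thm:max} (Upper bound)]
If $E$ is empty, the mean count is zero. Otherwise, let $F_N(\m,x)$ be $1+x^2$ times the integrand in Proposition~\ref{prop:KR}, so that $\E[\Crt_N^\bullet(M,B)]\le2^r\pi C_N\sup_EF_N$. Since $D_N^{\mx}\le D_N^{\tot}$, Lemma~\ref{lem:tot}(1) and the formula for $S$ give a constant $C'$ such that, for $N\ge2r+4$,
\begin{equation}\label{eq:crude}
\frac1N\log F_N(\m,x)\le C'-\frac{x^2}2+\frac14\log q(\m)\qquad\text{on }\mathcal D_r\times\R .
\end{equation}
Choose $(\m_N,x_N)\in E$ at which $F_N$ is at least half its supremum over $E$. Pass to a subsequence along which $\frac1N\log F_N(\m_N,x_N)$ tends to its upper limit $\ell$. If $\ell=-\infty$, we are done. If not,~\eqref{eq:crude} confines the subsequence to a compact subset of $\mathcal D_r\times\R$, so we may assume that it converges to some $(\m,x)\in(\overline M\cap\mathcal D_r)\times\overline B$. As $S$, $\bg$, and $t$ are continuous there, Lemma~\ref{lem:tot}(2) or Lemma~\ref{lem:max}(1) gives
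\[
\ell\le S(\m,x)+\Phi^\bullet(\bg(\m),t(\m,x))=\Sigma^\bullet(\m,x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tot} and~\ref{thm:max} (Lower bound)]
Fix $\varepsilon>0$ and a point $(\m_0,x_0)\in M^\circ\times B^\circ$ at which $\Sigma^\bullet$ is finite. Let $S_0$, $t_0$, and $\Phi_0$ be the values of $S$, $t$, and $\Phi^\bullet(\bg,t)$ at this point. Let $\mathcal U$ be the ball of radius $\delta$ about $\m_0$, and let $\mathcal T=(t_0,t_0+\delta)$. In the case of maxima $t_0\ge2$, so that $\mathcal T\subset(2,\infty)$. For small $\delta$, the set $\{(\m,x)\colon\m\in\mathcal U,\ t(\m,x)\in\mathcal T\}$ lies in $E$, and by continuity $S\ge S_0-\varepsilon$ and $\Phi^\bullet\ge\Phi_0-\varepsilon$ on it. Using $q\le1$ and changing variables from $x$ to $t$ in Proposition~\ref{prop:KR}, we obtain
\[
\E[\Crt_N^\bullet(M,B)]\ge C_N\sqrt{\frac{p-1}{2p}}\;e^{N(S_0+\Phi_0-3\varepsilon)}\int_{\mathcal U}\int_{\mathcal T}e^{-N(\Phi_0-2\varepsilon)}D_N^\bullet(\bg(\m),t)\dd t\dd\m .
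\]
For each $\m\in\mathcal U$ the inner integral tends to infinity, by Lemma~\ref{lem:tot}(3), or by Lemma~\ref{lem:max}(2) and Fatou's lemma. By Fatou's lemma the double integral does too. The lower growth rate is therefore at least $\Sigma^\bullet(\m_0,x_0)-3\varepsilon$, and $\varepsilon$ and $(\m_0,x_0)$ were arbitrary.
\end{proof}

\subsection{Determinant asymptotics for total critical points}\label{sub:tot}

\begin{proof}[Proof of Lemma~\ref{lem:tot}]
(1) We have $|t-z|\le(1+|t|)e^{|z|}$, and $\Tr|X^{\bg}|\le\Tr|W_{N-1}|+K\sqrt N$ by (F2). Apply~\eqref{eq:g} with $g(z)=|z|$.

(2) Apply~\eqref{eq:h} with $h(z)=|t-z|$ and $\Delta_N=\diag(\bg_N,0,\dots,0)+t-t_N$.

(3) Take a smooth probability density $\chi$ with compact support in $\mathcal T$, and let $g(z)=\int\chi(t)\log|t-z|\dd t$. This is the convolution of a test function with a locally integrable function, so it is smooth. Its derivative tends to zero at infinity, so it is Lipschitz. Jensen's inequality in $t$ gives
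\[
\|\chi\|_\infty\int_{\mathcal T}|\det(t-X^{\bg})|\dd t\ge\int\chi(t)\,|\det(t-X^{\bg})|\dd t\ge\exp\Tr g(X^{\bg}).
\]
Take expectations and apply~\eqref{eq:g}, noting that $\int g\dd\musc=\int\chi(t)\Omega(t)\dd t\ge\inf_{\mathcal T}\Omega$.
\end{proof}

\subsection{Determinant asymptotics for local maxima}\label{sub:max}

Both halves of Lemma~\ref{lem:max} come from one identity, which we derive first. Separate the first $r$ rows and columns:
\[
t-X^{\bg}=\begin{pmatrix}t-\diag(\bg)-w&-b^\top\\-b&A\end{pmatrix},\qquad A=t-W_{N-1-r}.
\]
The matrix $A$, the entries $w_{ij}\sim\mathcal N(0,(1+\delta_{ij})/N)$ for $i\le j$, and the columns $b_1,\dots,b_r$ of $b$ are independent. Each $b_i$ is centered Gaussian with covariance $1/N$. Unless $A\succ0$, we have $\detp(t-X^{\bg})=0$. When $A\succ0$, the Schur complement criterion gives
\[
\detp(t-X^{\bg})=\det A\cdot\detp Y,\qquad Y_{ij}=(t-\gamma_i)\delta_{ij}-w_{ij}-b_i^\top A^{-1}b_j\quad(1\le i,j\le r).
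\]

Fix $s_1,\dots,s_r>0$. Given $A\succ0$, let $\PP_A^*$ be the law of $(w,b)$ tilted by $\exp\{\frac N2\sum_is_iY_{ii}\}$. The $i$th term of the exponent involves only $w_{ii}$ and $b_i$, and it is linear in the first and quadratic in the second. The normalizing constant is thus a product of Gaussian integrals:
\[
\E\Big[e^{\frac N2\sum_is_iY_{ii}}\,\Big|\,A\Big]=e^{Nc(\bg,t)}\prod_{i=1}^r\det(1+s_iA^{-1})^{-1/2},
\qquad
c(\bg,t)\coloneqq\sum_{i=1}^r\Big(\frac{s_i(t-\gamma_i)}2+\frac{s_i^2}4\Big).
\]
Under $\PP_A^*$ the variables $w_{ij}$ and $b_i$ remain independent, with
\begin{equation}\label{eq:tilted}
w_{ij}\sim\mathcal N\Big(-s_i\delta_{ij},\frac{1+\delta_{ij}}N\Big),\qquad A^{-1/2}b_i\sim\mathcal N\Big(0,\frac1N(A+s_i)^{-1}\Big).
\end{equation}
Define
\[
\psi(a)=a\prod_{i=1}^r\sqrt{\frac a{a+s_i}}\quad(a>0),
\qquad
R(A)=\E_A^*\Big[e^{-\frac N2\sum_is_iY_{ii}}\detp Y\Big]\quad(A\succ0),
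\]
and let both vanish otherwise. The function $\psi$ is Lipschitz, because $0\le\psi'(a)\le(1+\frac r2)\psi(a)/a\le1+\frac r2$ for $a>0$. The change of measure now reads
\begin{equation}\label{eq:key}
D_N^{\mx}(\bg,t)=e^{Nc(\bg,t)}\,\E\big[\det\psi(A)\,R(A)\big].
\end{equation}

Next we choose the $s_i$. Set $\Lambda=c(\bg,t)+\int\log\psi(t-z)\dd\musc(z)$. If $t<2$, then $\Lambda=-\infty$, since $\psi(t-z)$ vanishes for $z\ge t$. If $t\ge2$, then
\[
\Lambda=c(\bg,t)+\Omega(t)-\frac12\sum_{i=1}^r\big(\Omega(t+s_i)-\Omega(t)\big)
=\Omega(t)-\frac12\sum_{i=1}^r\int_t^{t+s_i}(\gamma_i-\zeta(u))\dd u .
\]
In this case let $s_i^*$ be the least $s\ge0$ with $\zeta(t+s)\ge\gamma_i$, and take $s_i>s_i^*$, so that $y_i\coloneqq\zeta(t+s_i)-\gamma_i$ is positive. Either $s_i^*=0$ or $\zeta(t+s_i^*)=\gamma_i$. Together with~\eqref{eq:L}, this shows that
\begin{equation}\label{eq:opt}
\Lambda\to\Omega(t)-L(\bg,t)\quad\text{and}\quad\sum_{i=1}^rs_iy_i\to0\qquad\text{as all }s_i\downarrow s_i^* .
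\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:max} (Upper bound)]
Fix the $s_i$ as above for the limit point $(\bg,t)$, arbitrarily if $t<2$, and let $N\ge2/\min_is_i$. If $Y\succ0$, then every $Y_{ii}$ is positive, so $\det Y\le e^{\Tr Y}\le e^{\frac N2\sum_is_iY_{ii}}$. Hence $R\le1$. Apply~\eqref{eq:key} at $(\bg_N,t_N)$, and then~\eqref{eq:h} with $h(z)=\psi(t-z)$ and $\Delta_N=t-t_N$. This gives
\[
\limsup_{N\to\infty}\frac1N\log D_N^{\mx}(\bg_N,t_N)\le\Lambda .
\]
For $t<2$ this is the claim, and for $t\ge2$ the claim follows from~\eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max} (Lower bound)]
Fix $s_i>s_i^*$ and $0<\varepsilon<\frac13\min_iy_i$. By~\eqref{eq:tilted}, for every $A\succ0$,
\begin{align*}
\E_A^*Y_{ij}&=\delta_{ij}\Big(t+s_i-\gamma_i-\frac1N\Tr(A+s_i)^{-1}\Big),\\
\Var_A^*Y_{ij}&=(1+\delta_{ij})\Big(\frac1N+\frac1{N^2}\Tr\big[(A+s_i)^{-1}(A+s_j)^{-1}\big]\Big)\le\frac2N\Big(1+\frac1{s_is_j}\Big).
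\end{align*}
Since $t>2$, the functions $\log\psi(t-z)$ and $(t+s_i-z)^{-1}$ are continuous on a neighborhood of $[-2,2]$, and the second has $\musc$-integral $\Omega'(t+s_i)$. By (F1), with probability tending to one,
\[
A\succ0,\qquad e^{Nc(\bg,t)}\det\psi(A)\ge e^{N(\Lambda-\varepsilon)},\qquad\|\E_A^*Y-\diag(y_1,\dots,y_r)\|\le\varepsilon .
\]
For large $N$ and every such $A$, Chebyshev's inequality gives $\|Y-\diag(y_1,\dots,y_r)\|\le2\varepsilon$ with $\PP_A^*$-probability at least $\frac12$. On that event $Y\succeq\varepsilon$ and $Y_{ii}\le y_i+2\varepsilon$, so
\[
R(A)\ge\tfrac12\,\varepsilon^r\exp\Big\{-\frac N2\sum_{i=1}^rs_i(y_i+2\varepsilon)\Big\}.
\]
Insert these bounds in~\eqref{eq:key}, let $N\to\infty$, and then let $\varepsilon\downarrow0$. We obtain
\[
\liminf_{N\to\infty}\frac1N\log D_N^{\mx}(\bg,t)\ge\Lambda-\frac12\sum_{i=1}^rs_iy_i,
\]
and~\eqref{eq:opt} completes the proof.
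\end{proof}

\end{document}
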